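\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\A{\mathbf{A}}
\newcommand\LL{\mathcal{L}}
\newcommand\sL{\sqrt{\mathcal{L}}}
\newcommand\one{\mathbf{1}}
\newcommand\fa{\mathfrak{a}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Endpoint $L^p$-estimates for waves on cones]{Endpoint $L^p$-estimates for the wave equation in scaling-critical electromagnetic fields on metric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL$ be a nonnegative Schr\"odinger operator with scaling-critical magnetic and electric potentials on a metric cone of dimension $n\ge2$ with an arbitrary closed cross section. We determine all $1\le p\le\infty$ and $\gamma\ge0$ for which $(1+\LL)^{-\gamma/2}e^{it\sL}$ is bounded on $L^p$, and we find the exact order of growth of its norm in $t$. In particular, the endpoint $\gamma=(n-1)|1/p-1/2|$ holds in the optimal range of $p$. At the lower end of this range we prove a weak-type estimate. For the Aharonov--Bohm operator in the plane, it is the weak type $(1,1)$ bound with $\gamma=1/2$.
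\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{120mm}
{\small {\bf Key Words:} Endpoint $L^p$-estimates; Weak type $(1,1)$; Scaling-critical potentials; Metric cone; Wave equation.}
\end{minipage}
\end{center}

\section{Introduction}

This paper concerns fixed-time $L^p$-estimates for the wave equation
\[
\partial_{tt}u+\LL u=0,\qquad u(0)=f,\quad \partial_tu(0)=g,
\]
on a metric cone. Let $(Y,h)$ be a smooth, closed, connected Riemannian manifold of dimension $n-1\ge1$, and give $X=(0,\infty)_r\times Y_\theta$ the metric $dr^2+r^2h$. Let $\A$ be a smooth real one-form on $Y$ and let $a\in L^\infty(Y;\R)$. We assume
\begin{equation}\label{P}
P:=(i\nabla_h+\A)^2+a+\tfrac{(n-2)^2}4\ge0 .
\end{equation}
This says exactly that
\[
\LL=-\partial_r^2-\frac{n-1}r\partial_r+\frac{(i\nabla_h+\A)^2+a}{r^2}
\]
is nonnegative on $C_c^\infty(X)$, and we take its Friedrichs extension.

For $Y=\mathbb S^{n-1}$ we obtain the operator $(i\nabla+\A(\hat x)/|x|)^2+a(\hat x)/|x|^2$ on $\R^n$, with $\A$ transversal. If $Y$ is a circle, multiplication by a unimodular function of $\theta$ reduces any $\A\in W^{1,\infty}$ to a constant one, so these potentials are covered too.\vspace{0.2cm}

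Put
\[
W_\gamma(t)=(1+\LL)^{-\frac\gamma2}e^{it\sL},\qquad \gamma_p=(n-1)\Big|\frac1p-\frac12\Big| .
\]
For $\LL=-\Delta$ on $\R^n$ and $t\neq0$, the results of Peral \cite{Pe} and Miyachi \cite{Mi} show that $W_\gamma(t)$ is bounded on $L^p$ if and only if
\begin{equation}\label{eucl}
\gamma\ge\gamma_p\quad(1<p<\infty),\qquad\qquad \gamma>\gamma_p\quad(p=1,\infty).
\end{equation}
Seeger, Sogge and Stein \cite{SSS} extended the positive part to Fourier integral operators. Tao \cite{Tao} proved that such operators are of weak type $(1,1)$ at the critical order. These theorems do not apply near the tip of a cone, where waves are diffracted.

For the Laplacian on a cone, Li and Lohou\'e \cite{LL} obtained non-endpoint estimates when the injectivity radius of $Y$ exceeds $\pi$. Li \cite{Li} reached $\gamma>\gamma_p$ without this restriction; see also M\"uller and Seeger \cite{MS}. Our starting point is the paper of Wang, Zhang, Zhang and Zheng \cite{WZZZ}. Building on \cite{FZZ}, they proved for $Y=\mathbb S^1$ and $a=0$ that
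\begin{equation}\label{old}
\|W_\gamma(t)\|_{L^p\to L^p}\lesssim(1+t)^\gamma,\qquad t>0,\quad 1<p<\infty,\quad\gamma>\gamma_p .
\end{equation}
For $n\ge3$ and $a=0$, Gao, Wang, Xu and Zhang \cite{GWXZ} bounded the sine propagator for $|\frac1p-\frac12|<\frac1{n-1}$ when the injectivity radius exceeds $\pi$; see also \cite{WXZ}. They left the endpoint and the case of small injectivity radius as open questions.

In some cases the endpoint $\gamma=\gamma_p$ can be transferred from $\R^n$ by $L^p$-bounded intertwining operators. Such operators are available for a constant inverse-square potential on $\R^n$, by Miao, Su and Zheng \cite{MSZ}. They are also available for large classes of potentials on $\R^2$, by Fanelli, Su, Wang, Zhang and Zheng \cite{FSWZZ} and D'Ancona, Gao and Zhang \cite{DGZ}. In particular \cite{DGZ} yields the endpoint of \eqref{old} for $1<p<\infty$. These results do not cover general cones, or nonconstant angular potentials when $n\ge3$. They also do not reach $p=1$, where the Aharonov--Bohm wave operators are unbounded \cite{DGZ}.\vspace{0.2cm}

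We settle the problem under the sole assumption \eqref{P}. Let $\nu_0$ be the smallest eigenvalue of $\sqrt P$, and set
\[
\sigma=\max\Big\{0,\frac{n-2}2-\nu_0\Big\},\qquad p_*=\frac n{n-\sigma}\in[1,2),\qquad p_*'=\frac n\sigma .
\]
Thus $\sigma=0$ and $p_*=1$ whenever $n=2$ or $a\ge0$.

\begin{theorem}\label{main}
Let $1\le p\le\infty$, $\gamma\ge0$ and $t\ne0$. Then $W_\gamma(t)$ is bounded on $L^p(X)$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $p_*<p<p_*'$ and $\gamma\ge\gamma_p$;
\item[(b)] $p\in\{1,\infty\}$, $\sigma=0$ and $\gamma>\gamma_p$.
\end{enumerate}
In both cases there is a constant $C$, independent of $t$, such that
\begin{equation}\label{growth}
C^{-1}(1+|t|)^{\gamma_p}\le\|W_\gamma(t)\|_{L^p\to L^p}\le C(1+|t|)^{\gamma_p}.
\end{equation}
\end{theorem}

When both $p$ and $\gamma$ are critical, there is the following substitute.

\begin{theorem}\label{weak}
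Let $p=p_*$. Then, for all $t\in\R$,
\[
\|W_{\gamma_p}(t)f\|_{L^{p,\infty}(X)}\le C(1+|t|)^{\gamma_p}\|f\|_{L^{p,1}(X)} .
\]
In particular, if $\sigma=0$ then $(1+\LL)^{-\frac{n-1}4}e^{it\sL}$ is of weak type $(1,1)$.
\end{theorem}

\begin{remark}
To our knowledge, Theorem \ref{weak} is new already for the Aharonov--Bohm operator on $\R^2$. The endpoint in Theorem \ref{main} appears to be new already for the Laplacian on a general cone. We make no assumption on the injectivity radius or the conjugate points of $Y$. The smoothness of $\A$ is used when $n\ge3$, and we do not try to weaken it.
\end{remark}

The next result answers the two questions of \cite{GWXZ} for $1<p<\infty$.

\begin{theorem}\label{sine}
If $p_*<p<p_*'$ and $|\frac1p-\frac12|\le\frac1{n-1}$, then
\[
\Big\|\frac{\sin(t\sL)}{\sL}g\Big\|_{L^p(X)}\le C|t|\,\|g\|_{L^p(X)} .
\]
\end{theorem}

All the upper bounds come from one analytic family. Fix an even $\phi\in C_c^\infty((-2,2))$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$. Put $\psi=(1-\phi)\one_{(0,\infty)}$ and
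\[
m_w(\rho)=\psi(\rho)\rho^{-w}e^{i\rho},\qquad
\Theta(\rho)=\int_\R e^{-y^2}\rho^{-iy}\,dy=\sqrt\pi\,e^{-(\log\rho)^2/4}.
\]

\begin{theorem}\label{family}
\begin{enumerate}
\item[(i)] If $p_*<p<2$, then $m_{\gamma_p}(\sL)$ is bounded on $L^p(X)$.
\item[(ii)] If $p=p_*$, then $m_{\gamma_p}(\sL)$ is bounded from $L^{p,1}(X)$ to $L^{p,\infty}(X)$.
\item[(iii)] If $p=p_*=1$, then $m_{\gamma_1}(\sL)\Theta(\sL/\Lambda)$ is bounded on $L^1(X)$, uniformly in $\Lambda>0$.
\end{enumerate}
\end{theorem}

We now outline the proof. As in \cite{Li,WZZZ}, we use an analytic family of Bessel multipliers and the functional calculus of Cheeger and Taylor \cite{CT}. A bound for the absolute value of the kernel, as in \cite{WZZZ}, cannot give the endpoint, because the kernel is not integrable at the critical order. We instead use Hankel functions and regard the kernel as a function of the two radial variables with values in operators on $Y$.

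On the line $\re w=\frac{n-1}2$, the main part of this kernel is a scalar function satisfying Schur's test, times a half-wave operator on $Y$ of exactly the critical order in dimension $n-1$. The only cancellation needed is therefore angular. We capture it by interpolating from the mixed space $L^1_r(h^1(Y))$. The weak type requires a version of Tao's theorem that is stable under superposition, and we obtain this by adapting his factorization argument. Finitely many angular modes are treated separately, and they produce the exponent $p_*$.\vspace{0.2cm}

Section \ref{pre} collects the preliminaries. Theorem \ref{family} is proved in Section \ref{sec:family}, Theorems \ref{main} and \ref{weak} in Section \ref{sec:main}, and Theorem \ref{sine} in Section \ref{sec:sine}. The Appendix proves the estimates that we need on closed manifolds.

\section{Preliminaries}\label{pre}

\subsection{Notation}
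Implicit constants may depend on $\LL$, $p$ and $\gamma$. We write $\|\cdot\|_{p\to q}$ for the norm from $L^p$ to $L^q$. All estimates are understood for data which also lie in $L^2$. The class $S^k$ consists of the smooth functions $c$ on $\R$, supported in $[1,\infty)$, with $|c^{(l)}(\mu)|\le C_l\mu^{k-l}$ for all $l$. The local Hardy space of a closed manifold $M$ is denoted by $h^1(M)$.

\subsection{The wave group on a closed manifold}
Let $(M,g)$ be a closed Riemannian manifold of dimension $d\ge1$. Let $Q=(i\nabla_g+A)^2+V$, where $A$ is real and smooth and $V$ is real and bounded. The diamagnetic inequality gives
\begin{equation}\label{dia}
|e^{-uQ}(x,x')|\le e^{u\|V\|_\infty}e^{u\Delta_g}(x,x'),\qquad u>0.
\end{equation}
For $c\in S^k$ put $U^c_s=e^{is\sqrt Q}c(\sqrt Q)$, defined to be zero on the negative spectrum of $Q$.

\begin{proposition}\label{closed}
The following hold uniformly for $|s|\le\pi$. In \emph{(a)} and \emph{(b)} they are also uniform for $c$ in a bounded subset of the indicated class.
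\begin{enumerate}
\item[(a)] If $c\in S^{-(d-1)/2}$, then $U_s^c$ maps $h^1(M)$ to $L^1(M)$. If $1<p\le2$ and $c\in S^{-(d-1)(1/p-1/2)}$, then $U_s^c$ is bounded on $L^p(M)$.
\item[(b)] If $c\in S^{-(d-1)/2}$ is supported in $[\lambda/2,2\lambda]$, then $U_s^c$ is bounded on $L^1(M)$, uniformly in $\lambda$.
\item[(c)] Fix $c\in S^{-(d-1)/2}$ with $c(\mu)=\mu^{-(d-1)/2}$ for large $\mu$. Let $(\Omega,dv)$ be a $\sigma$-finite measure space, let $s:\Omega\to[-\pi,\pi]$ be measurable, and let $(f_v)\in L^1(\Omega;L^2(M))$. Then
\[
\Big\|\int_\Omega U^c_{s(v)}f_v\,dv\Big\|_{L^{1,\infty}(M)}\le C\int_\Omega\|f_v\|_{L^1(M)}\,dv ,
\]
with $C$ independent of $\Omega$ and $s$.
\end{enumerate}
The constants are uniform when $(g,A)$ runs through a smooth family with compact parameter set and $\|V\|_\infty$ stays bounded.
\end{proposition}

For smooth $V$, parts (a) and (b) are contained in \cite{SSS}, and part (c) with $\Omega$ a point is contained in \cite{Tao}. The rest is proved in the Appendix.

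\subsection{Functional calculus associated with the operator $\LL$}
Let $\nu=\sqrt P$, and let $(\varphi_j)_{j\ge0}$ be an orthonormal basis of $L^2(Y)$ with $\nu\varphi_j=\nu_j\varphi_j$. With respect to $r_2^{n-1}dr_2\,d\theta_2$, the kernel of $F(\sL)$ is
\begin{equation}\label{calc}
(r_1r_2)^{-\frac{n-2}2}\sum_j\varphi_j(\theta_1)\overline{\varphi_j(\theta_2)}\int_0^\infty F(\rho)J_{\nu_j}(r_1\rho)J_{\nu_j}(r_2\rho)\,\rho\,d\rho ;
\end{equation}
see \cite{CT}. Dilations of $X$ conjugate $F(\sL)$ to $F(t\sL)$, $t>0$. These two operators therefore have the same norm between Lorentz spaces with a common first index. We shall also use Weber's formula \cite[\S13.31]{Wa}: for $u>0$ and $\mu\ge0$,
\begin{equation}\label{weber}
\int_0^\infty e^{-\frac{\rho^2}{2u}}J_\mu(r_1\rho)J_\mu(r_2\rho)\rho\,d\rho=u\,e^{-u(r_1^2+r_2^2)/2}I_\mu(ur_1r_2).
\end{equation}

By \eqref{dia}, $\sum_{\nu_j\le\mu}|\varphi_j(\theta)|^2\lesssim(1+\mu)^{n-1}$. Moreover $|J_\mu(\zeta)|\le\min\{1,(\zeta/2)^\mu/\Gamma(\mu+1)\}$. Hence, for each fixed $N\ge0$,
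\begin{equation}\label{sumJ}
\sum_{\nu_j\ge N}|\varphi_j(\theta)|^2J_{\nu_j}(\zeta)^2\lesssim
\begin{cases}\zeta^{2N},&0<\zeta\le1,\\ \zeta^{n-1},&\zeta\ge1.\end{cases}
\end{equation}

The kernel of $\cos(t\sL)$ is supported in $\{\dist(x_1,x_2)\le|t|\}$. This follows from the formula of \cite{CT} for $\sin(t\sL)/\sL$, which holds mode by mode. That kernel vanishes for $0<t<|r_1-r_2|$. For $|r_1-r_2|<t<r_1+r_2$ it is a superposition of the operators $\cos(s\nu)$ with $0\le s\le\arccos\frac{r_1^2+r_2^2-t^2}{2r_1r_2}$, and these have unit propagation speed on $Y$.

Finally we describe $\LL$ far from the tip. Fix a finite atlas of $Y$. Near $x_0=(r_0,\theta_0)$ use the coordinates $(Z_1,Z')=(r-r_0,\,r_0(\theta-\theta_0))$, and put $\varepsilon=1/r_0$. The metric and the magnetic potential become
\begin{equation}\label{chart}
dZ_1^2+(1+\varepsilon Z_1)^2h_{ij}(\theta_0+\varepsilon Z')\,dZ'_idZ'_j,\qquad
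\varepsilon\A_i(\theta_0+\varepsilon Z')\,dZ_i' ,
\end{equation}
and the electric potential is $O(\varepsilon^2)$. The expressions \eqref{chart} are smooth in $(\varepsilon,\theta_0)$ down to $\varepsilon=0$, where they are flat. Cut off their difference from the flat data outside a large fixed cube, and periodize. We find $R_0$ such that, for $r_0\ge R_0$, the operator $\LL$ agrees on the ball $B(x_0,6)$ with an operator $Q_{x_0}$ on a fixed $n$-torus. Proposition \ref{closed} applies to the operators $Q_{x_0}$ uniformly. We fix $R=R_0+4$.

\subsection{Some results about spectral multipliers}

\begin{lemma}\label{mult}
Let $\mathcal B$ be $L^{p_*,1}(X)$, or $L^p(X)$ with $p_*<p<p_*'$. Then $F(\sL)$ is bounded on $\mathcal B$ in each of the following cases.
\begin{enumerate}
\item[(i)] $F$ is an even Schwartz function. The norm is then controlled by finitely many seminorms of $F$.
\item[(ii)] $F\in C^\infty(0,\infty)$, and there is $\delta>0$ such that $|(\rho\partial_\rho)^lF(\rho)|\le C_l\min(\rho,\rho^{-1})^\delta$ for all $l\ge1$.
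\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\[
|u(r,\theta)|\lesssim(1+r^{-\sigma})\|(1+\LL)^nu\|_{2}.
\]
For $r\ge R$ this follows by iterating interior $W^{2,q}$ estimates in the charts \eqref{chart}. For $r\le R$, take $N=\frac{n-2}2-\sigma\le\nu_0$ in \eqref{sumJ}. This gives
\[
r^{2-n}\sum_j|\varphi_j(\theta)|^2J_{\nu_j}(r\rho)^2\lesssim r^{-2\sigma}(1+\rho)^{n-1},
\]
and the claim follows from the Hankel expansion of $u$ and the Cauchy--Schwarz inequality. Together with its dual, the claim implies
\[
|F(\sL)(x_1,x_2)|\lesssim(1+r_1^{-\sigma})(1+r_2^{-\sigma})\sup_\rho\,(1+\rho^2)^{2n}|F(\rho)| .
\]

Let $F$ be even and Schwartz. Where $\dist(x_1,x_2)\ge D\ge1$, finite propagation speed allows us to replace $\widehat F(t)$ by $(1-\phi(4t/D))\widehat F(t)$. Consequently
\[
|F(\sL)(x_1,x_2)|\lesssim(1+\dist(x_1,x_2))^{-n-1}+v(r_1)v(r_2),\qquad v(r)=\frac{1+r^{-\sigma}}{(1+r)^{n+1}} .
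\]
Balls of radius $D$ have measure $O(D^n)$. So the first term is bounded on every $L^q$, $1\le q\le\infty$, and hence on $\mathcal B$. The second term is bounded because $v$ belongs to $\mathcal B$ and to its dual. This proves (i).

In case (ii) the limits $F(0)$ and $F(\infty)$ exist. Decompose $F-F(\infty)-(F(0)-F(\infty))e^{-\rho^2}$ dyadically. The piece at $\rho\sim2^k$ is a dilate of a bump function of size $O(2^{-\min(\delta,2)|k|})$. Now apply (i) and dilation invariance.
\end{proof}

\section{The proof of Theorem \ref{family}}\label{sec:family}

In this section $m$ is the multiplier in part (i), (ii) or (iii) of Theorem \ref{family}, and $p\in[1,2)$ is the corresponding exponent. In all cases $e^{-i\rho}m(\rho)$ is bounded in $S^{-\gamma_p}$. In case (iii), its dyadic piece at $\rho\sim\lambda$ carries the additional factor $\min(\lambda/\Lambda,\Lambda/\lambda)$, which is summable over dyadic $\lambda$ uniformly in $\Lambda$.

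\subsection{Reduction to a bounded region}
Let $\chi=\one_{\{r<R\}}$. We show that $m(\sL)-\chi m(\sL)\chi$ satisfies the required estimate.

Extend $m$ evenly and write $m=m^\flat+m^\sharp$, where $\widehat{m^\flat}(t)=\phi(t/2)\widehat m(t)$. On $|t|\ge2$ the function $\widehat m$ and all its derivatives decrease rapidly. So $m^\sharp$ is an even Schwartz function, uniformly in $\Lambda$, and Lemma \ref{mult} applies to it. By finite propagation speed,
\[
m^\flat(\sL)-\chi m^\flat(\sL)\chi=m^\flat(\sL)\one_{\{r\ge R\}}+(1-\chi)m^\flat(\sL)\one_{\{R_0\le r<R\}} .
\]
It therefore suffices to estimate $m^\flat(\sL)f$ for $f$ supported in $\{r\ge R_0\}$.

Split $f$ into disjointly supported pieces $f_i$, supported in balls $B(x_i,1)$ with $1$-separated centers in $\{r\ge R_0\}$. Then $m^\flat(\sL)f_i$ is supported in $B(x_i,6)$. By uniqueness for the wave equation it equals $m^\flat(\sqrt{Q_{x_i}})f_i$; note that $m^\flat$ is even and entire. The difference $m^\flat(\sqrt{Q_{x_i}})-m(\sqrt{Q_{x_i}})$ is a bounded, rapidly decreasing function of $Q_{x_i}$, so it has a bounded kernel by \eqref{dia}.

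Proposition \ref{closed} with $d=n$ now gives the required bound for each $f_i$. We use (a) if $p>1$, (c) for the weak type $(1,1)$, and (b) in case (iii). The balls $B(x_i,6)$ have bounded overlap, so both the strong and the weak bounds can be summed.\vspace{0.2cm}

Fix $N=10n$, and let $\Pi$ be the spectral projection of $\nu$ onto $[N,\infty)$. Since $\nu$ has discrete spectrum, $\Pi=\psi_N(\nu)$ for a smooth $\psi_N$ which vanishes below $N-1$ and equals $1$ above $N$. It remains to estimate
\[
\chi m(\sL)\Pi\chi\qquad\text{and}\qquad\chi m(\sL)(1-\Pi)\chi .
\]

\subsection{The kernel of the analytic operator family}
Let $\frac12\le\re w\le2n$ and $\kappa=w-\frac12$. For $\tau\ne0$ with $\re\tau\ge0$, define
\begin{equation}\label{G}
\begin{split}
G_{w,\tau}(\rho)&=\Big(\frac{2\tau}\pi\Big)^{\frac12}\rho^{-\kappa}K_\kappa(\tau\rho)\\
&=\frac{e^{-\tau\rho}\rho^{-w}}{\Gamma(w)}\int_0^\infty e^{-u}u^{w-1}\Big(1+\frac u{2\tau\rho}\Big)^{w-1}du ;
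\end{split}
\end{equation}
see \cite[\S7.3]{Wa}. Write $G_w=G_{w,-i}$. For $|\tau|\sim1$, the integral shows that $|G_{w,\tau}(\rho)|\lesssim e^{C|\im w|}(1+\rho^{-4n})$.

For $r_1,r_2>0$ define $q$, $z$ and $\beta=b-is$ by
\[
q=r_1r_2,\qquad z=\frac{r_1^2+r_2^2-1}{2q}=\cosh\beta,\qquad b\ge0,\quad0\le s\le\pi .
\]
We discard the null set where $z=\pm1$.

\begin{lemma}\label{kernel}
For $\mu\ge N$ we have, in the sense of distributions in $(r_1,r_2)\in(0,\infty)^2$,
\begin{multline}\label{ker}
\int_0^\infty G_w(\rho)J_\mu(r_1\rho)J_\mu(r_2\rho)\rho\,d\rho\\
=\frac{(-i)^{\frac12-\kappa}}{\sqrt{2\pi}}\Big(\frac q2\Big)^{\kappa-1}e^{(\kappa-1-\mu)\beta}
\Big[(1-e^{-2\beta})^{\kappa-1}\mu^{-\kappa}+\mathcal R_\kappa(\beta,\mu)\Big].
\end{multline}
The remainder is defined for $\mu\ge4n$ and satisfies
\begin{equation}\label{rem}
|\partial_\mu^l\mathcal R_\kappa(\beta,\mu)|\le C_le^{C|\im w|}\,|1-e^{-2\beta}|^{-\frac32}\mu^{-\re\kappa-\frac12-l},\qquad l\ge0 .
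\end{equation}
\end{lemma}

\begin{proof}
For $\re\beta\ge0$ with $\delta:=|1-e^{-2\beta}|>0$, define, using principal branches,
\begin{align*}
g(u)&=\Big(\frac{e^u-1}u\Big)^{\kappa-1}(1-e^{-2\beta-u})^{\kappa-1},\\
\mathcal R_\kappa(\beta,\mu)&=\frac1{\Gamma(\kappa)}\int_0^\infty u^{\kappa-1}\big(g(u)-g(0)\big)e^{-\mu u}du .
\end{align*}
We have $\delta/2\le|1-e^{-2\beta-u}|\le2$ and $\re\kappa\ge0$. Hence, up to factors $e^{C|\im w|}$, we have $|g|\lesssim\delta^{-1}e^{2nu}$ and $|g'|\lesssim\delta^{-2}e^{2nu}$. It follows that
\[
|g(u)-g(0)|\lesssim e^{C|\im w|}\delta^{-3/2}u^{1/2}e^{2nu},
\]
which proves \eqref{rem}.

Suppose first that $\tau>0$ and $\kappa>0$. Put $z_\tau=(r_1^2+r_2^2+\tau^2)/(2q)=\cosh\beta_\tau$ with $\beta_\tau>0$. We use the classical formulas \cite[\S\S6.22, 13.2]{Wa}
\begin{gather*}
\rho^{-\kappa}K_\kappa(\tau\rho)=\frac{\tau^{-\kappa}}2\int_0^\infty e^{-\frac{\tau^2u}2-\frac{\rho^2}{2u}}u^{-\kappa-1}du,\\
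\int_0^\infty e^{-u\cosh v}I_\mu(u)\,du=\frac{e^{-\mu v}}{\sinh v},
\end{gather*}
and the identity $u^{-\kappa}e^{-uz_\tau}=\Gamma(\kappa)^{-1}\int_{z_\tau}^\infty(z'-z_\tau)^{\kappa-1}e^{-uz'}dz'$. Together with \eqref{weber}, they give
\begin{align*}
\int_0^\infty G_{w,\tau}(\rho)J_\mu(r_1\rho)J_\mu(r_2\rho)\rho\,d\rho
&=\frac{\tau^{\frac12-\kappa}q^{\kappa-1}}{\sqrt{2\pi}}\int_0^\infty e^{-uz_\tau}I_\mu(u)u^{-\kappa}du\\
&=\frac{\tau^{\frac12-\kappa}q^{\kappa-1}}{\sqrt{2\pi}\,\Gamma(\kappa)}\int_{\beta_\tau}^\infty(\cosh v-z_\tau)^{\kappa-1}e^{-\mu v}dv .
\end{align*}
Now substitute $v=\beta_\tau+u$ and use
\[
\cosh(\beta+u)-\cosh\beta=\tfrac12e^\beta(e^u-1)(1-e^{-2\beta-u}).
\]
This gives \eqref{ker} with $G_{w,\tau}$, $\tau$, $\beta_\tau$ in place of $G_w$, $-i$, $\beta$.

Both sides of this identity are holomorphic in $w$ near the strip $\frac12\le\re w\le2n$. They are also holomorphic in $\re\tau>0$. Indeed, there $z_\tau\notin(-\infty,1]$, and $\beta_\tau$ continues with $\re\beta_\tau>0$ and $|\im\beta_\tau|<\pi$. So the identity persists for these $w$ and $\tau$.

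Finally take $\tau^2=-1-i\epsilon$ and let $\epsilon\downarrow0$. Then $\tau\to-i$, $z_\tau=z-i\epsilon/(2q)$ and $\beta_\tau\to\beta$. We have
\begin{equation}\label{delta}
|1-e^{-2\beta}|=2e^{-b}|z^2-1|^{1/2},
\end{equation}
and likewise for $\beta_\tau$. Also $|z_\tau^2-1|\ge|z^2-1|$. On compact sets the right side is therefore dominated by $C|z^2-1|^{-3/4}$, which is locally integrable by \eqref{schur} below. The left side converges when tested against functions in $C_c^\infty$, since their Hankel transforms are rapidly decreasing and are $O(\rho^\mu)$ at $0$.
\end{proof}

The radial variables will be controlled by the function $\mathcal K(r_1,r_2)=q^{-1}|z^2-1|^{-3/4}$. We have
\[
4q^2(z^2-1)=\big(r_1^2-(1+r_2)^2\big)\big(r_1^2-(1-r_2)^2\big).
\]
Since $(1+r_2)^2-(1-r_2)^2=4r_2$, the substitution $u=r_1^2$ gives
\begin{equation}\label{schur}
\int_0^R\mathcal K(r_1,r_2)r_1^{n-1}dr_1\lesssim\int_\R\frac{r_2^{1/2}\,du}{|u-(1+r_2)^2|^{3/4}|u-(1-r_2)^2|^{3/4}}=C,
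\end{equation}
with $C$ independent of $r_2$.

Put $T_w=\chi m_w(\sL)\Pi\chi$ and $\kappa_0=\frac{n-2}2$. Note that $\kappa_0=\gamma_1-\frac12$, and that $-\kappa_0$ is the critical order in Proposition \ref{closed} for $M=Y$.

\begin{proposition}\label{rep}
There are measurable functions $k,\ell$ of $(r_1,r_2)$, with $|k|\lesssim\mathcal K$ and $|\im\ell|\le2\pi$, such that for all $y\in\R$ and $r_1<R$,
\begin{equation}\label{T}
T_{\gamma_1+iy}f(r_1)=\int_0^Rk\,e^{iy\ell}\,e^{is\nu}\nu^{-\kappa_0-iy}e^{-b(\nu-2n)}\Pi f(r_2)\,r_2^{n-1}dr_2+B_yf(r_1),
\end{equation}
where $\|B_y\|_{1\to1}\le Ce^{C|y|}$.
\end{proposition}

\begin{proof}
Let $w=\gamma_1+iy$. Apply Taylor's formula to the last factor in \eqref{G}, for each of the orders $w,\dots,w+n$, and solve the resulting triangular system. We find polynomials $\pi_l$ such that
\[
m_w=G_w+\sum_{l=1}^n\pi_l(w)G_{w+l}+E_w,\qquad
|E_w(\rho)|\lesssim e^{C|y|}\begin{cases}\rho^{-4n},&\rho\le1,\\ \rho^{-\gamma_1-n-1},&\rho\ge1.\end{cases}
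\]
Insert this in \eqref{calc}, restricted to $\nu_j\ge N$ and $r_1,r_2<R$. By \eqref{sumJ} and the Cauchy--Schwarz inequality, the kernel produced by $E_w$ is bounded by
\[
C\int_0^\infty|E_w(\rho)|\min(\rho^{2N},\rho^{n-1})\rho\,d\rho\lesssim e^{C|y|}.
\]
As $\{r<R\}$ has finite measure, this term can be put into $B_y$.

To the other terms we apply Lemma \ref{kernel}, including the factor $q^{-\kappa_0}$ from \eqref{calc}. The first term in the bracket of \eqref{ker}, for $G_w$, gives the integral in \eqref{T}, with
\begin{gather*}
\ell=\tfrac{i\pi}2+\log\tfrac q2+\beta+\log(1-e^{-2\beta}),\\
|k|=Cq^{-1}e^{(\kappa_0-1-2n)b}|1-e^{-2\beta}|^{\kappa_0-1}.
\end{gather*}
For $0\le\re\kappa\le2n-\frac12$, we have $|1-e^{-2\beta}|^{\re\kappa-1}\lesssim|1-e^{-2\beta}|^{-3/2}$. In the same range, \eqref{delta} gives
\[
e^{(\re\kappa-1)b}|1-e^{-2\beta}|^{-3/2}\lesssim e^{2nb}|z^2-1|^{-3/4}.
\]
Hence $|k|\lesssim\mathcal K$.

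The functions $\psi_N(\mu)e^{-b(\mu-2n)}$, $b\ge0$, are bounded in $S^0$, and $q\le R^2$. So the same two inequalities and \eqref{rem} show that every remaining term has the form $\mathcal K\,e^{is\nu}c(\nu)$, where $c$ is $O(e^{C|y|})$ in $S^{-\kappa_0-1/2}$ uniformly in $r_1,r_2$. Summing Proposition \ref{closed}(b) over dyadic intervals, we see that $e^{is\nu}c(\nu)$ has norm $O(e^{C|y|})$ on $L^1(Y)$. By \eqref{schur}, these terms also belong to $B_y$.

This proves \eqref{T} for finite sums of functions $f_j(r)\varphi_j$ with $f_j\in C_c^\infty(0,R)$. By \eqref{schur}, all the terms are continuous from $L^2(\{r<R\})$ to $L^1((0,R),r^{n-1}dr;L^2(Y))$. So \eqref{T} holds for all $f\in L^2$.
\end{proof}

\subsection{Estimates for high angular frequencies}
We now estimate $\chi m(\sL)\Pi\chi$. We write $L^p_r$ for $L^p((0,R),r^{n-1}dr)$.

\textbf{The case $1<p<2$.} Proposition \ref{closed}(a), Minkowski's inequality, \eqref{schur} and \eqref{T} give
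\[
\|T_{\gamma_1+iy}f\|_{L^1(X)}\lesssim e^{C|y|}\|f\|_{L^1_r(h^1(Y))}.
\]
The family $T_w$ is analytic and uniformly bounded on $L^2$ for $0\le\re w\le\gamma_1$. For $\frac1p=\frac{1+\vartheta}2$ one has $[L^2(Y),h^1(Y)]_\vartheta=L^p(Y)$; see \cite{FS,Tr}. By \cite[Theorem 5.1.2]{BL},
\[
[L^2_r(L^2(Y)),L^1_r(h^1(Y))]_\vartheta=L^p_r(L^p(Y)).
\]
Since $\vartheta\gamma_1=\gamma_p$, analytic interpolation for $e^{w^2}T_w$ shows that $T_{\gamma_p}$ is bounded on $L^p$. This covers (i), and also (ii) when $p_*>1$.

\textbf{The weak type $(1,1)$.} By \eqref{dia} and $P\ge0$, the semigroup $e^{-uP}$ is uniformly bounded on $L^1(Y)$; for $u\ge1$ one passes through $L^2(Y)$. By subordination, so is $e^{-b\nu}$. The projection $1-\Pi$ has a bounded kernel. Passing through $L^2(Y)$ again for $b\ge1$, we get
\[
\sup_{b\ge0}\|e^{-b(\nu-2n)}\Pi\|_{L^1(Y)\to L^1(Y)}<\infty .
\]
Let $u(r_1,\theta)$ be the integral in \eqref{T} for $y=0$. For fixed $r_1$, apply Proposition \ref{closed}(c) with $\Omega=((0,R),r_2^{n-1}dr_2)$ and $f_{r_2}=k\,e^{-b(\nu-2n)}\Pi f(r_2)$. For almost every $r_1$ and all $\alpha>0$ we obtain
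\[
\alpha\,|\{\theta:|u(r_1,\theta)|>\alpha\}|\lesssim\int_0^R\mathcal K(r_1,r_2)\|f(r_2)\|_{L^1(Y)}r_2^{n-1}dr_2 .
\]
Integrating against $r_1^{n-1}dr_1$ and using \eqref{schur}, we conclude that $T_{\gamma_1}$ is of weak type $(1,1)$.

\textbf{Case (iii).} Here $\chi m(\sL)\Pi\chi=\int_\R e^{-y^2}\Lambda^{iy}T_{\gamma_1+iy}\,dy$. The contribution of $B_y$ is bounded on $L^1$. In the main term, the integration in $y$ replaces $e^{iy\ell}\mu^{-iy}$ by
\[
\sqrt\pi\exp\big(-\tfrac14(\log\mu-\log\Lambda-\ell)^2\big).
\]
Since $|\im\ell|\le2\pi$, this function and all its $\mu\partial_\mu$-derivatives are $O(e^{-|\log\mu-\log\Lambda-\re\ell|})$. So Proposition \ref{closed}(b) can be summed over dyadic intervals, uniformly in $\Lambda$, $r_1$ and $r_2$. Now \eqref{schur} gives the $L^1$ bound.

\subsection{Estimates for low angular frequencies}
There are finitely many $\nu_j<N$, and each $\varphi_j$ is bounded. It therefore suffices to estimate the radial kernel of one mode $\mu=\nu_j$.

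Put $\varpi(\zeta)=\min(\zeta^{-\sigma},\zeta^{-\frac{n-1}2})$. The power series and the asymptotic expansion of $J_\mu$ give
\[
\zeta^{-\frac{n-2}2}J_\mu(\zeta)=\sum_\pm e^{\pm i\zeta}j_\pm(\zeta),\qquad|(\zeta\partial_\zeta)^lj_\pm(\zeta)|\le C_l\varpi(\zeta).
\]
Integrating by parts in \eqref{calc}, we see that the dyadic piece of $m$ at $\rho\sim\lambda\ge1$ has kernel $O(K_\lambda)$, where
\[
K_\lambda(r_1,r_2)=\lambda^{n-\gamma_p}\varpi(\lambda r_1)\varpi(\lambda r_2)\sum_{\pm,\pm}(1+\lambda|1\pm r_1\pm r_2|)^{-n-2}.
\]
We divide $(0,R)^2$ into three regions.

\textbf{Case 1: $r_1,r_2\le\frac14$.} Here $\sum_\lambda K_\lambda\lesssim(r_1r_2)^{-\sigma}$. This kernel is bounded on the spaces $\mathcal B$, as in the proof of Lemma \ref{mult}.

\textbf{Case 2: $r_2\ge\frac14$.} Here
\[
K_\lambda\lesssim\lambda^{-\gamma_p}r_1^{-\frac{n-1}2}\sum_{\pm,\pm}\lambda(1+\lambda|1\pm r_1\pm r_2|)^{-2}.
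\]
Since $p<2$, the weight $r_1^{(n-1)(1-p/2)}$ is bounded. Young's inequality shows that the $L^p$ operator norm is $O(\lambda^{-\gamma_p})$, which is summable.

\textbf{Case 3: $r_2\le\frac14\le r_1$.} Put $u=|r_1-1|$. Since $\frac{n+1}2-\gamma_p=\frac n{p'}+\frac1p$, we have
\begin{equation}\label{low}
K_\lambda\lesssim\lambda^{\frac n{p'}+\frac1p}\varpi(\lambda r_2)(1+\lambda|u-r_2|)^{-2}.
\end{equation}
The input measure is $r_2^{n-1}dr_2$, and on each side of $r_1=1$ the output measure is comparable to $du$. If $p=1$ and $\sigma=0$, the right side of \eqref{low} has bounded integral in $u$, uniformly in $\lambda$ and $r_2$. This settles (iii).

For (i) and (ii), let $H_>$ and $H_<$ be the sums of the right side of \eqref{low} over dyadic $\lambda$ with $\lambda r_2\ge1$ and $\lambda r_2<1$, respectively. Majorize them by the corresponding integrals in $d\lambda/\lambda$. Pass to Lebesgue measure in $r_2$, which multiplies the kernels by $r_2^{(n-1)/p'}$. The resulting kernels are homogeneous of degree $-1$ in $(u,r_2)$.

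By Minkowski's inequality, the norm on $L^p(0,\infty)$ of a nonnegative kernel $H$ with this homogeneity is at most $\int_0^\infty H(u,1)u^{-1/p'}du$. Moreover
\[
\int_0^\infty(1+\lambda|u-1|)^{-2}u^{-\frac1{p'}}du\lesssim\begin{cases}\lambda^{-1/p},&\lambda\le1,\\ \lambda^{-1},&\lambda\ge1.\end{cases}
\]
Therefore
\[
\|H_>\|_{p\to p}\lesssim\int_1^\infty\lambda^{-\gamma_p}\frac{d\lambda}\lambda,\qquad
\|H_<\|_{p\to p}\lesssim\int_0^1\lambda^{\frac n{p'}-\sigma}\frac{d\lambda}\lambda .
\]
The first integral is always finite, and the second is finite when $p>p_*$. This settles (i). If $p=p_*$, then $n/p'=\sigma$ and
\[
H_<\lesssim r_2^{-\sigma}\sum_\lambda\lambda^{\frac1p}(1+\lambda u)^{-2}\lesssim r_2^{-\sigma}u^{-\frac1p}.
\]
The function $r_2^{-\sigma}$ lies in the dual of $L^{p,1}(r_2^{n-1}dr_2)$, and $u^{-1/p}$ lies in $L^{p,\infty}(du)$. This settles (ii), and Theorem \ref{family} is proved.\qed

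\section{The proof of Theorems \ref{main} and \ref{weak}}\label{sec:main}

\subsection{The upper bounds}
Complex conjugation changes $(t,\A)$ to $(-t,-\A)$ and preserves $\nu_0$. Also $W_\gamma(t)^*=W_\gamma(-t)$. The case $p=2$ is trivial, and the case $t=0$ of Theorem \ref{weak} follows from Lemma \ref{mult}. So we may assume $t>0$ and $p<2$.

Let $\gamma\ge\gamma_p$ and $F(\rho)=\rho^{\gamma_p}(1+\rho^2)^{-\gamma/2}$. By dilation, $W_\gamma(t)$ has the same norms as the multiplier
\[
e^{i\rho}(1+\rho^2/t^2)^{-\frac\gamma2}=\phi(\rho)e^{i\rho}\cdot(1+\rho^2/t^2)^{-\frac\gamma2}+t^{\gamma_p}m_{\gamma_p}(\rho)F(\rho/t).
\]
The functions $\phi(\rho)e^{i\rho}$, $(1+\rho^2)^{-\gamma/2}$ and $F$ satisfy Lemma \ref{mult}(ii). Their dilates are thus uniformly bounded on $L^p$ for $p_*<p<2$, and on $L^{p_*,1}$. In the second term we apply $F(\sL/t)$ first and $m_{\gamma_p}(\sL)$ afterwards. Parts (i) and (ii) of Theorem \ref{family} then give the upper bound in case (a) of Theorem \ref{main}, and Theorem \ref{weak}.

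In case (b) we have $\gamma>\gamma_1$, so $F$ decays like a power at both $0$ and $\infty$. As $\Theta>0$, we can write
\[
F(\rho)=\sum_{k\in\mathbb Z}\Theta(2^{-k}\rho)F_k(2^{-k}\rho),
\]
where $F_k$ is a bump function on $[\frac12,2]$ of size $O(2^{-\delta|k|})$ for some $\delta>0$. Apply Theorem \ref{family}(iii) with $\Lambda=2^kt$, together with Lemma \ref{mult}(i). It follows that $m_{\gamma_1}(\sL)F(\sL/t)$ is bounded on $L^1$ uniformly in $t$. This gives the upper bound in case (b).

\subsection{Sharpness in $\gamma$ and $t$}
We use a transplantation argument in the spirit of Kenig, Stanton and Tomas \cite{KST}. We claim that, for bounded continuous $F$ and $1\le p\le\infty$,
\begin{equation}\label{trans}
\|F(\sqrt{-\Delta})\|_{L^p(\R^n)\to L^p(\R^n)}\le\|F(\sL)\|_{L^p(X)\to L^p(X)} .
\end{equation}

Fix $\theta_0$ and a chart with $h_{ij}(\theta_0)=\delta_{ij}$. For $f\in C_c^\infty(\R^n)$ and small $\varepsilon$, let $f_\varepsilon$ be the corresponding function on $X$ in the coordinates \eqref{chart}. Then $\|f_\varepsilon\|_p\to\|f\|_p$ as $\varepsilon\to0$. If $u=\cos(t\sqrt{-\Delta})f$, then $\|(\partial_t^2+\LL)u_\varepsilon\|_2=O(\varepsilon)$ locally uniformly in $t$. Duhamel's formula gives
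\[
\langle\cos(t\sL)f_\varepsilon,f_\varepsilon\rangle\to\langle\cos(t\sqrt{-\Delta})f,f\rangle\qquad\text{for all }t .
\]
By L\'evy's continuity theorem, the symmetrized spectral measures converge weakly. Polarization gives $\langle F(\sL)f_\varepsilon,g_\varepsilon\rangle\to\langle F(\sqrt{-\Delta})f,g\rangle$ for all $f,g\in C_c^\infty(\R^n)$, and \eqref{trans} follows.

By \eqref{trans}, the conditions \eqref{eucl} are necessary on $X$. It also suffices to prove the lower bound in \eqref{growth} on $\R^n$, and by duality for $p\le2$. Take a Schwartz function $f\ne0$ with $\widehat f$ supported in an annulus, and let $u=(1-\Delta)^{-\gamma/2}e^{it\sqrt{-\Delta}}f$. Then $\|u\|_2$ is constant, and $\|u\|_\infty\lesssim(1+|t|)^{-(n-1)/2}$ by stationary phase. The inequality $\|u\|_2^2\le\|u\|_p^p\|u\|_\infty^{2-p}$ gives $\|u\|_p\gtrsim(1+|t|)^{\gamma_p}$.

\subsection{Sharpness in $p$}
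It remains to exclude $p\notin(p_*,p_*')$ when $\sigma>0$. By duality we may take $n/\sigma\le p\le\infty$. Suppose that $W_\gamma(t)$ is bounded on $L^p$. Then $\gamma\ge\gamma_p>0$ by the previous subsection.

Consider the invariant subspace of functions $f_0(r)\varphi_0(\theta)$. On it, conjugation of $f_0$ intertwines $W_\gamma(t)$ and $W_\gamma(-t)$. So $(1+\LL)^{-\gamma}=W_\gamma(t)W_\gamma(-t)$ is $L^p$-bounded on this subspace.

Now take $0\le f_0\in C_c^\infty(0,\infty)$ with $f_0\neq0$. We have $(1+\LL)^{-\gamma}=\Gamma(\gamma)^{-1}\int_0^\infty e^{-u}e^{-u\LL}u^{\gamma-1}du$, and $I_{\nu_0}(\zeta)\gtrsim\zeta^{\nu_0}$. By \eqref{weber}, the radial part of $(1+\LL)^{-\gamma}(f_0\varphi_0)$ is at least $cr^{-\sigma}$ for $r<1$, with $c>0$. Such a function is not in $L^p(r^{n-1}dr)$. This contradiction completes the proof of Theorem \ref{main}.\qed

\section{The proof of Theorem \ref{sine}}\label{sec:sine}

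By dilation we may take $t=1$. For $\rho>0$,
\[
\frac{\sin\rho}\rho=\phi(\rho)\frac{\sin\rho}\rho+\frac{e^{i\rho}-e^{-i\rho}}{2i(1+\rho^2)^{1/2}}\cdot\frac{\psi(\rho)(1+\rho^2)^{1/2}}\rho .
\]
The first term and the last factor are covered by Lemma \ref{mult}. The hypothesis says that $\gamma_p\le1$, so $W_1(\pm1)$ is bounded on $L^p$ by Theorem \ref{main}.\qed

\appendix

\section{The proof of Proposition \ref{closed}}

\subsection{Removing the potential}
Let $Q_0=(i\nabla_g+A)^2\ge0$. Let $F(\mu)=e^{is\mu}c(\mu)$, where $c$ is bounded in $S^0$ and supported in $[\lambda/2,2\lambda]$. We claim that $D_F=F(\sqrt Q)-F(\sqrt{Q_0})$ satisfies
\begin{equation}\label{pert}
\|D_F\|_{2\to2}\lesssim\lambda^{-1},\qquad\|D_F\|_{1\to2}\lesssim\lambda^{\frac d2-1}.
\end{equation}

Choose $\zeta\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac14,4]$, and put $B=\zeta(Q/\lambda^2)$ and $B_0=\zeta(Q_0/\lambda^2)$. Then
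\[
D_F=BD_F+(B-B_0)F(\sqrt{Q_0}).
\]
Duhamel's formula for the Schr\"odinger groups gives $\|B-B_0\|_{2\to2}\lesssim\lambda^{-2}$. For the wave equation it gives
\[
B\big(\cos t\sqrt Q-\cos t\sqrt{Q_0}\big)=-\int_0^tB\frac{\sin(t-t')\sqrt Q}{\sqrt Q}\,V\cos t'\sqrt{Q_0}\,dt' ,
\]
which is $O(|t|/\lambda)$ on $L^2$. The even extension of $F$ satisfies $\int|t\widehat F(t)|dt\lesssim1$. This proves the first bound in \eqref{pert}.

That bound also applies to $\tilde F=e^{\mu^2/\lambda^2}F$, and
\[
D_F=D_{\tilde F}\,e^{-Q/\lambda^2}+\tilde F(\sqrt{Q_0})\big(e^{-Q/\lambda^2}-e^{-Q_0/\lambda^2}\big).
\]
By \eqref{dia} and Duhamel's formula, the two heat factors have $L^1\to L^2$ norms $O(\lambda^{d/2})$ and $O(\lambda^{d/2-2})$. This proves the second bound.

Since $M$ is compact, interpolation gives $\|D_F\|_{p\to p}\lesssim\lambda^{(d-1)(1/p-1/2)-1/2}$ for $1\le p\le2$. Now sum over dyadic $\lambda$. In each part of Proposition \ref{closed}, replacing $Q$ by $Q_0$ changes $U_s^c$ by an operator which is uniformly bounded on the relevant space $L^p$ or $L^1$. So we may assume $V=0$.

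Then $U^c_s$ is a smooth family of Fourier integral operators, of the same order as $c$, associated with the graph of the geodesic flow \cite[\S29.1]{Ho}. By \cite{SSS} (see also \cite[Ch.~IX, \S4]{St}), such operators are bounded on $L^p$, $1<p<\infty$, at order $-(d-1)|\frac1p-\frac12|$. At order $-\frac{d-1}2$ they map $h^1$ to $L^1$, and their dyadic pieces are uniformly bounded on $L^1$. The constants depend only on finitely many derivatives of the phases and amplitudes, and on the nondegeneracy of the phases. This gives (a) and (b).

\subsection{A decomposition lemma}
The next lemma is a translation-invariant form of the factorization in \cite{Tao}, and its proof follows the ideas of that paper. What matters for us is that the singular integral $S$ does not depend on the phase.

For $\xi\in\R^d$ with $\xi_d>0$, write $\xi=(\lambda\omega,\lambda)$ with $\omega\in\R^{d-1}$. Let $S$ be the Fourier multiplier with symbol $\phi(|\omega|)\psi(2\lambda)$. This is a symbol of order $0$, so $S$ is of weak type $(1,1)$.

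\begin{lemma}\label{dec}
Let $\Phi\in C_c^\infty(\R^{d-1})$ be real, and let $\fa\in C_c^\infty(\{|\omega|<1\})$. Define $K$ by
\[
\widehat K(\xi)=e^{-i\lambda\Phi(\omega)}\lambda^{-\frac{d-1}2}\fa(\omega)\psi(\lambda).
\]
Then $K=S\eta+E$, where $\eta$ is a finite measure and $E\in L^1(\R^d)$. Their norms are bounded in terms of finitely many derivatives of $\Phi$ and $\fa$.
\end{lemma}

\begin{proof}
If $d=1$, take $\eta=\fa\,\delta_\Phi$. Assume from now on that $d\ge2$.

\textbf{Step 1: boxes.} Let $\lambda_0\ge1$, and consider a box $\{\omega_0+\mathsf Tv:v\in[-1,1]^{d-1}\}$ with $\mathsf T$ linear. Call the box \emph{flat} if the function
\[
v\mapsto\lambda_0\big[\Phi(\omega_0+\mathsf Tv)-\Phi(\omega_0)-\nabla\Phi(\omega_0)\cdot\mathsf Tv\big]
\]
is $O(1)$ in $C^{d+1}$. Suppose that $B(\omega,\lambda)$ is supported where $\omega$ lies in a flat box and $\lambda\sim\lambda_0$. Suppose also that $B$ is $O(1)$ in $C^{d+1}$ as a function of $(v,\lambda/\lambda_0)$. Then $e^{-i\lambda\Phi}B$ is the Fourier transform of a function with $L^1$ norm $O(1)$.

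Indeed, $\lambda[\Phi(\omega_0)+\nabla\Phi(\omega_0)\cdot(\omega-\omega_0)]$ is linear in $\xi$ and only produces a translation. What remains is a $C^{d+1}$ bump in the linear coordinates $(\lambda v/\lambda_0,\lambda/\lambda_0)$.

Cubes of side $\lambda_0^{-1/2}$ are flat, and $O(\lambda_0^{(d-1)/2})$ of them cover $\{|\omega|\le2\}$. So, for any $B$ supported in $\{|\omega|\le2,\ \lambda\sim\lambda_0\}$,
\begin{equation}\label{box}
\big\|\mathcal F^{-1}\big(e^{-i\lambda\Phi}\lambda^{-\frac{d-1}2}B\big)\big\|_1\lesssim\max_{|\alpha|+l\le d+1}\|\partial_\omega^\alpha(\lambda\partial_\lambda)^lB\|_\infty .
\end{equation}

\textbf{Step 2: the degenerate part.} Let $J=\det\Phi''$, and let $L\ge3$ be an integer to be chosen later. Put
\[
\fa_0=\fa\,(1-\phi(J)),\qquad\fa_j=\fa\,\big(\phi(2^{j-1}J)-\phi(2^jJ)\big)\quad(j\ge1),
\]
and $\psi_j(\lambda)=\psi(2^{-Lj}\lambda)$. Summation by parts gives
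\begin{equation}\label{split}
\fa\psi=\sum_{j\ge0}\fa_j\psi_j+\sum_{k\ge0}\fa\,\phi(2^kJ)(\psi_k-\psi_{k+1}).
\end{equation}

The $k$-th term of the second sum lives on $O(L)$ dyadic intervals $\lambda\sim\lambda_0$, each with $\lambda_0\ge2^{Lk}$. Partition it smoothly into cubes of side $\sim2^{-k}$ in $\omega$. Each relevant cube contains a point where $|J|\le2^{1-k}$. Hence there is a unit vector $e$ with $|\Phi''e|\lesssim2^{-k/(d-1)}$ on a fixed dilate of the cube.

Partition the cube further into boxes of side $2^{k/(2d-2)}\lambda_0^{-1/2}$ along $e$ and $\lambda_0^{-1/2}$ in the orthogonal directions. Since $L\ge3$, these boxes have diameter $O(\lambda_0^{-1/3})$, which is $O(2^{-k})$. They are flat: the second derivatives are controlled by the choice of $e$, and the higher ones by the diameter. In total there are $O(2^{-k/(2d-2)}\lambda_0^{(d-1)/2})$ boxes. By Step 1, the $k$-th term contributes $O(L2^{-k/(2d-2)})$ to the $L^1$ norm. So the second sum in \eqref{split} goes into $E$.

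\textbf{Step 3: the nondegenerate part.} On the support of $\fa_j$ we have $|J|\ge2^{-j}$, and hence $\|(\Phi'')^{-1}\|\lesssim2^j$. Put
\[
c_j=(2\pi)^{-\frac{d-1}2}e^{-\frac{i\pi}4\sgn\Phi''}|J|^{\frac12}\fa_j .
\]
This function is smooth, with derivatives of order $l$ bounded by $C_l2^{jl}$. Let $\eta_j$ be the image of the measure $c_j\,d\omega$ under the map $\omega\mapsto(\nabla\Phi,\ \Phi-\omega\cdot\nabla\Phi)$. Then $\sum_j\|\eta_j\|\lesssim1$, and
\begin{gather*}
\widehat{\eta_j}(\xi)=e^{-i\lambda\Phi(\omega)}\int e^{i\lambda\Psi(\omega,v)}c_j(\omega+v)\,dv,\\
\Psi(\omega,v)=\Phi(\omega)-\Phi(\omega+v)+v\cdot\nabla\Phi(\omega+v).
\end{gather*}
We claim that there is $C_0=C_0(d)$ such that, for $|\omega|\le2$, $\lambda\ge1$ and $|\alpha|+l\le d+1$,
\begin{equation}\label{sp}
\widehat{\eta_j}=e^{-i\lambda\Phi}\lambda^{-\frac{d-1}2}(\fa_j+e_j),\qquad|\partial_\omega^\alpha(\lambda\partial_\lambda)^le_j|\lesssim2^{C_0j}\lambda^{-1}.
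\end{equation}

To see this, split the integral smoothly at $|v|\sim\epsilon2^{-j}$, with a small fixed $\epsilon$. Since $\nabla_v\Psi=\Phi''(\omega+v)v$, we have $|\nabla_v\Psi|\gtrsim2^{-2j}$ on the outer part. A fixed number of integrations by parts puts this part into $e_j$.

The inner part vanishes unless $|J(\omega)|\gtrsim2^{-j}$. On it, write $\Psi=\frac12\langle\mathsf Av,v\rangle$ with $\mathsf A=2\int_0^1u\,\Phi''(\omega+uv)\,du$. The matrix $\Phi''(\omega)^{-1}\mathsf A$ equals $I+O(\epsilon)$, so its square root is given by the binomial series. The substitution $\tilde v=(\Phi''(\omega)^{-1}\mathsf A)^{1/2}v$ turns $\Psi$ into $\frac12\langle\Phi''(\omega)\tilde v,\tilde v\rangle$. Its differential in $v$ is $I+O(\epsilon)$ and equals $I$ at $v=0$. Its derivatives in $(\omega,v)$ are bounded by powers of $2^j$. Stationary phase for a quadratic form \cite[Lemma 7.7.3]{Ho} now gives \eqref{sp}.

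Choose $L\ge C_0+3$, and define $\eta$ by $\widehat\eta(\xi)=\sum_j\psi_j(|\xi_d|)\widehat{\eta_j}(\xi)$. The functions $\psi_j(|\xi_d|)=1-\phi(2^{-Lj}\xi_d)$ are Fourier transforms of measures of uniformly bounded mass. So $\|\eta\|\lesssim1$. By \eqref{sp},
\[
\widehat{S\eta}=e^{-i\lambda\Phi}\lambda^{-\frac{d-1}2}\sum_j\psi_j(\lambda)\big(\fa_j+\phi(|\omega|)e_j\big).
\]
The terms with $\fa_j$ reproduce the first sum in \eqref{split}. By \eqref{box}, the terms with $e_j$ have total $L^1$ norm $\lesssim\sum_j2^{(C_0-L)j}\lesssim1$, so they go into $E$.
\end{proof}

\subsection{The proof of part (c)}
For fixed $(s,x')$, the kernel $U^c_s(\cdot,x')$ is a classical Lagrangian distribution on $M$. Its Lagrangian is the image of $T^*_{x'}M\setminus0$ under the geodesic flow. Near any of its points, one can choose coordinates $x$ on $M$ in which $\xi$ is a coordinate system on the Lagrangian \cite[Theorem 21.2.16]{Ho}. This property persists for nearby $(s,x')$, and for nearby metrics in a smooth family.

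By compactness and \cite[\S25.1]{Ho}, the kernel is therefore a bounded function plus a finite sum of terms
\[
\chi_i(x)K^i_{s,x'}(x),\qquad \widehat{K^i_{s,x'}}(\xi)=e^{-iH_i(s,x',\xi)}A_i(s,x',\xi).
\]
Here $\chi_i$ is a cutoff in a chart which does not depend on $(s,x')$, and $H_i$ is real and homogeneous of degree one in $\xi$. The amplitude $A_i$ is a classical symbol of order $-\frac{d-1}2$. After a linear change of coordinates, it is supported in a narrow cone around the positive $\xi_d$-axis. All these data are smooth in the parameters.

Apply Lemma \ref{dec} to the principal part of $A_i$, and \eqref{box} to the lower order part. We get $K^i_{s,x'}=S\eta_{s,x'}+E_{s,x'}$ with uniformly bounded norms. The construction is measurable in $(s,x')$. Since $S$ is fixed,
\[
u_i:=\int_\Omega\int_MK^i_{s(v),x'}f_v(x')\,dx'dv=S\eta+E,\qquad\|\eta\|+\|E\|_1\lesssim\int_\Omega\|f_v\|_1dv .
\]
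Convolve this identity with an approximate identity, which commutes with $S$. The weak type $(1,1)$ of $S$ bounds the $L^{1,\infty}$ quasinorms of the mollified functions by $C\int_\Omega\|f_v\|_1dv$. Moreover $u_i\in L^2_{\rm loc}$, because Fourier integral operators of nonpositive order associated with a canonical graph are locally bounded on $L^2$. So the mollifications converge to $u_i$ almost everywhere, and Fatou's lemma gives the same bound for $\chi_iu_i$. Summing the finitely many terms proves (c).\qed

\end{document}
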